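\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Np}{\mathbb N^{+}}
\newcommand{\tc}{\mathcal T}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact covering systems and operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the number of partitions of $\Z$ into $n$ residue classes is $(\gamma+o(1))^n$ for a finite constant $\gamma$. The best upper bound previously known to us was $\exp(O(n^{3/2}/\sqrt{\log n}))$. We also show that $\gamma$ exceeds the growth constant $5.487\ldots$ of the natural systems, found by Goulden, Granville, Richmond and Shallit, so that natural systems are exponentially rare. The partitions form a suboperad of the $\tc$-construction of a monoid of affine maps. The upper bound comes from a randomized encoding by tuples of positive integers. Plethystic substitution also yields a formula for the number of natural systems up to translation.
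\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An \emph{exact covering system} is a partition of the integers into finitely many residue classes,
$$\Z=(r_1+m_1\Z)\sqcup\dots\sqcup(r_n+m_n\Z).$$
We call it a \emph{system} for short, and write $E(n)$ for the number of systems with $n$ classes. This article determines the order of growth of $E(n)$.

The enumeration of covering systems goes back to Erd\H os \cite{Erdos}, who asked for the number of minimal coverings of $\Z$ by $n$ classes, overlaps being allowed. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BBMST} showed that this number is $\exp(\Theta(n^{3/2}/\sqrt{\log n}))$, and found the constant in the exponent. Exact systems are minimal, so their theorem bounds $E(n)$ from above. We know of no better upper bound in the literature. Lower bounds come from the first of the following two examples.

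\begin{example*}
Start from $\Z$ and repeatedly split a class modulo $m$ into $d$ classes modulo $dm$. The resulting systems are called \emph{natural} \cite{Porubsky}. Goulden, Granville, Richmond and Shallit \cite{GGRS} proved that their generating series is the compositional inverse of $\sum_d\mu(d)x^d$. They deduced that the number of natural systems with $n$ classes is asymptotic to $c\,\gamma_0^{\,n}n^{-3/2}$, where $c>0$ and $\gamma_0=5.487\ldots$
\end{example*}

\begin{example*}
The classes $6\Z$, $1+10\Z$ and $2+15\Z$ are pairwise disjoint, and their complement consists of $20$ classes modulo $30$. This gives a system with $23$ classes whose moduli have no common factor. It admits no first splitting, so it is not natural.
\end{example*}

The method of \cite{GGRS} decomposes a system along a common factor of its moduli. It gives no control over systems like the second one, and the enumeration of all systems was left open there. Our main results, Theorems~\ref{thm:main} and~\ref{thm:strict}, read as follows: \emph{the limit $\gamma=\lim E(n)^{1/n}$ exists, and $\gamma_0<\gamma<\infty$.} We do not determine the value of $\gamma$, nor the subexponential factor in $E(n)$.

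Composition of systems can be described in the language of Cebrian \cite{Cebrian}, whose $\tc$-construction passes from ordinary substitution to the plethystic substitution of P\'olya \cite{Polya}. For a monoid $Y$ it is the operad of Giraudo \cite{Giraudo}: an operation is a tuple of elements of $Y$, and substitution multiplies a whole tuple by one element. Plethysm is the case $Y=(\Np,\times)$. Inserting a system into a class of another one is a substitution of exactly this kind, and reading off the moduli gives a morphism to $\tc\Np$.

Through the morphism just mentioned, splitting a system becomes a plethystic equation. This gives the inequality $\gamma>\gamma_0$, and its equivariant version counts natural systems up to translation, a question raised in \cite{GGRS}. For the upper bound we assign to a system, injectively, a random tuple of positive integers $(a_1,\dots,a_n)$ such that $\log(a_1\cdots a_n)$ has expectation $O(n)$. There are only exponentially many such tuples.

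Here is the idea of this encoding. The classes are revealed in a random order, each one through a random point. The classes already revealed force a divisor of the next modulus, and only the remaining factor has to be recorded. A prime $p$ divides this factor for a proportion $O(1/p)$ of the classes. Since $\sum 1/p$ diverges, that is not enough. We show that the primes of a given size occur together, in a small proportion of the classes, and that most pairs of them exclude each other. They can then be recorded at a much lower cost than one by one.

Three ingredients are borrowed. Viewing residue classes as boxes is the method of Berger, Felzenbaum and Fraenkel \cite{BFF}. Revealing an object in random order follows Radhakrishnan \cite{Rad} and Linial and Luria \cite{LL}. The graph algorithm of Subsection~\ref{ss:graph} is due to Kleitman and Winston \cite{KW}.

Section~\ref{s:operads} introduces the operads and reduces the upper bound to an encoding problem. Section~\ref{s:lines} contains the geometric estimates, and Section~\ref{s:encoding} the encoding. The main theorem is deduced in Section~\ref{s:main}. Section~\ref{s:natural} is devoted to natural systems.

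\subsection*{List of notations}

\begin{tabular}{rl}
$\tc Y$ & $\tc$-construction of a monoid $Y$ (\ref{ss:T})\\
$\oast$ & plethystic substitution (\ref{ss:T})\\
$\pi_d$ & the system of all classes modulo $d$ (\ref{ss:systems})\\
$m_C$ & modulus of the class $C$\\
$v_p$ & $p$-adic valuation\\
$m(z)$, $v_p(z)$ & modulus of the class of $z$, and its valuation (\ref{ss:coord})\\
$\av f$ & mean of a function $f$ on $G=\Z/L\Z$ (\ref{ss:coord})\\
$\Phi_a(z)$, $h_a(z)$ & line or plane through $z$, and its weight (\ref{def:h})\\
$t_C$, $z_C$ & time and base point of the class $C$ (\ref{ss:clocks})\\
$B_y$ & primes dividing $L$ in the interval $[y,2y)$ (\ref{ss:clocks})
\end{tabular}

\section{Operads of residue classes}\label{s:operads}

\subsection{The $\tc$-construction of a monoid}\label{ss:T}

Let $Y$ be a monoid. The operad $\tc Y$ of \cite{Giraudo,Cebrian} has $\tc Y(n)=Y^n$ for $n\ge1$. The symmetric groups permute the entries, and composition is
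$$(y_1,\dots,y_n)\circ(w^1,\dots,w^n)=(y_1w^1_1,\dots,y_1w^1_{k_1},\ \dots,\ y_nw^n_1,\dots,y_nw^n_{k_n}).$$

When $Y=\Np$ under multiplication, we attach to an operation $(a_1,\dots,a_n)$ the monomial $x_{a_1}\cdots x_{a_n}$. Composition then corresponds to \emph{plethystic substitution} of series without constant term,
$$F'\oast F=F'(F_1,F_2,\dots),\qquad F_k=F(x_k,x_{2k},\dots),$$
which is associative and has unit $x_1$.

\subsection{Systems as operations}\label{ss:systems}

Let $\Aff$ be the monoid of maps $x\mapsto r+mx$ of $\Z$ with $0\le r<m$. Such a map is determined by its image, a residue class. The tuples whose images partition $\Z$ form a suboperad of $\tc\Aff$, and systems are its operations up to permutation. Thus composition inserts a rescaled system into each class of a given system. The modulus is a homomorphism $\Aff\to\Np$, and it induces a morphism from this suboperad to $\tc\Np$.

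Put $\pi_d=\{r+d\Z\mid 0\le r<d\}$. The natural systems are those in the suboperad generated by the $\pi_d$. Equivalently, they form the smallest family that contains $\pi_1$ and is closed under $(U_0,\dots,U_{d-1})\mapsto\pi_d\circ(U_0,\dots,U_{d-1})$. The next lemma is the decomposition used in \cite{GGRS}.

\begin{lemma}\label{lem:split}
The map $(U_0,\dots,U_{d-1})\mapsto T=\pi_d\circ(U_0,\dots,U_{d-1})$ is a bijection from $d$-tuples of systems to systems all of whose moduli are divisible by $d$. The system $T$ is natural if and only if all its components $U_r$ are.
\end{lemma}
\begin{proof}
Only the last ``only if'' needs an argument. Let $T$ be natural and $d>1$, and argue by induction on the number of classes. Let $p$ be a prime factor of $d$. Since $\pi_{ee'}=\pi_e\circ(\pi_{e'},\dots,\pi_{e'})$, there is a prime $q$ such that $T=\pi_q\circ(V_0,\dots,V_{q-1})$ with the $V_s$ natural.

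If $q=p$, the components of $T$ modulo $p$ are natural. If $q\ne p$, then $p$ divides all moduli of each $V_s$. By induction the components of $T$ modulo $pq$ are natural, and hence so are those modulo $p$. In both cases we conclude by applying the induction hypothesis, with $d/p$, to the components modulo $p$.
\end{proof}

\subsection{A counting principle}

\begin{lemma}\label{lem:count}
Let $\mathcal F$ be a finite set. Suppose given a random injection $\mathcal F\to\tc\Np(n)$, $T\mapsto(a_1(T),\dots,a_n(T))$, and a real number $K$ such that
$$\Ex\sum_{i=1}^n\log a_i(T)\le Kn\qquad\text{for every }T\in\mathcal F.$$
Then $|\mathcal F|\le(\zeta(2)e^{2K})^n$.
\end{lemma}
\begin{proof}
The monomials of $\tc\Np(n)$ add up to $(x_1+x_2+\cdots)^n$. Setting $x_a=a^{-2}$ and using injectivity gives $\sum_T\prod_ia_i(T)^{-2}\le\zeta(2)^n$ for each outcome. By Jensen's inequality each term has expectation at least $e^{-2Kn}$.
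\end{proof}

The moduli themselves are of no use here, since $\sum 1/m_i=1$ forces $\sum\log m_i\ge n\log n$. The injection we construct is not a morphism of operads.

\section{Lines and planes}\label{s:lines}

Throughout this section $T$ is a system with $n$ classes, and $L$ is a common multiple of its moduli. The letters $p,q$ denote primes dividing $L$.

\subsection{Coordinates}\label{ss:coord}

We regard the classes of $T$ as subsets of
$$G=\Z/L\Z\cong\prod_p\Z/L_p\Z,\qquad L_p=p^{v_p(L)}.$$
A residue class is the product of its projections to the factors, and two residue classes in the same factor are nested or disjoint.

For $z\in G$ let $m(z)$ be the modulus of the class of $T$ containing $z$, and put $v_p(z)=v_p(m(z))$. We write $\av f=L^{-1}\sum_{z\in G}f(z)$.

For $0\le e\le v_p(L)$, the \emph{$p$-line of level $e$} through $z$ is the class of $z$ modulo $p^eL/L_p$. It consists of the points whose $p$-coordinate is congruent to that of $z$ modulo $p^e$ and whose other coordinates are those of $z$. For $p\ne q$, the \emph{$(p,q)$-plane of levels $(e,f)$} through $z$ is the class of $z$ modulo $p^eq^fL/(L_pL_q)$.

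\begin{definition}\label{def:h}
If $p^j\mid m(z)$ with $j\ge1$, let $\Phi_{p^j}(z)$ be the $p$-line of level $v_p(z)-j$ through $z$. If $pq\mid m(z)$ with $p\neq q$, let $\Phi_{pq}(z)$ be the plane of levels $(v_p(z)-1,v_q(z)-1)$ through $z$. For a nonempty subset $\Phi\subseteq G$ put
$$H(\Phi)=\Big(\sum_{C\in T,\ C\cap\Phi\ne\emptyset}\frac1{m_C}\Big)^{-1}.$$
For $a=p^j$ or $a=pq$, put $h_a(z)=H(\Phi_a(z))$ if $a\mid m(z)$, and $h_a(z)=0$ otherwise.
\end{definition}

We shall repeatedly use the following form of the Cauchy--Schwarz inequality. If $u_i>0$, $\theta_i\ge0$ and $\sum\theta_i=1$, then
\begin{equation}\label{eq:CS}
\Big(\sum_i 1/u_i\Big)^{-1}\le\sum_i\theta_i^2u_i .
\end{equation}

\subsection{Lines}

Fix $p$. A nonempty intersection of a class $C\in T$ with a $p$-line of level $0$ is a $p$-line of level $v_p(m_C)$. We call it a \emph{cell} $c$, and put $m_c=m_C$. The cells partition $G$, and
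\begin{equation}\label{eq:cells}
\sum_c|c|\,m_c=\sum_{C\in T}|C|\,m_C=Ln .
\end{equation}
A $p$-line is \emph{split} if it properly contains a cell. It is then a disjoint union of cells, which belong to distinct classes. For a split line $\ell$, let $\mathcal C_j(\ell)$ be the set of cells $c\subset\ell$ with $|c|=p^{-j}|\ell|$, and let $N_j(\ell)$ be their number. The points $z$ with $\Phi_{p^j}(z)=\ell$ are precisely the points of these cells.

\begin{lemma}\label{lem:line}
\begin{enumerate}[(i)]
\item $\sum_{\ell\ \mathrm{split}}|\ell|\,H(\ell)\le 2Ln/p$.
\item If $N_j(\ell)\ge1$, then $H(\ell)\le N_j(\ell)^{-2}\sum_{c\in\mathcal C_j(\ell)}m_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply \eqref{eq:CS} to the cells of $\ell$ with $\theta_c=|c|/|\ell|$. This gives
$$|\ell|\,H(\ell)\le\sum_{c\subset\ell}|c|\,m_c\,\frac{|c|}{|\ell|}.$$
For a fixed cell $c$, the sum of $|c|/|\ell|$ over the lines properly containing it is at most $1/(p-1)\le2/p$. Now (i) follows from \eqref{eq:cells}. For (ii), take $\theta$ uniform on $\mathcal C_j(\ell)$.
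\end{proof}

\begin{proposition}\label{prop:line}
For every $j\ge1$ we have $\av{h_{p^j}}\le 3n\,p^{-(j+1)/2}$.
\end{proposition}
\begin{proof}
We have $L\av{h_{p^j}}=\sum_\ell N_j(\ell)\,p^{-j}|\ell|\,H(\ell)$, summed over split lines. Put $N=p^{(j+1)/2}$. By Lemma~\ref{lem:line}(i), the lines with $N_j(\ell)\le N$ contribute at most $2LnNp^{-j-1}=2Ln/N$.

By Lemma~\ref{lem:line}(ii), any other line contributes at most $N^{-1}\sum_{c\in\mathcal C_j(\ell)}|c|\,m_c$. A cell lies in $\mathcal C_j(\ell)$ for at most one $\ell$, so these contributions add up to at most $Ln/N$.
\end{proof}

Write the $p$-coordinates in base $p$. Two points $z,z'$ are \emph{$p$-peers} if $v_p(z)=v_p(z')=v\ge1$ and they differ at most in the digit of $p^{v-1}$ in their $p$-coordinate. This is an equivalence relation on $\{z: p\mid m(z)\}$, whose equivalence classes we call \emph{peer sets}. The peer set of $z$ has exactly one point in each cell of $\mathcal C_1(\Phi_p(z))$. If $N_1(\ell)\ge1$, the union of the cells in $\mathcal C_1(\ell)$ is therefore divided into $|\ell|/p$ peer sets.

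The next estimate lets us discard a few points from every peer set.

\begin{proposition}\label{prop:peers}
If $X\subseteq G$ meets each $p$-peer set in at most $k$ points, where $k\ge1$, then $\av{\one_Xh_p}\le3n\,k^{1/3}p^{-4/3}$.
\end{proposition}
\begin{proof}
A split line $\ell$ contributes at most $\min(k,N_1(\ell))\,p^{-1}|\ell|\,H(\ell)$ to $L\av{\one_Xh_p}$. Put $N=(kp^2)^{1/3}$. By Lemma~\ref{lem:line}(i), the lines with $N_1(\ell)\le N$ contribute at most $2LnN/p^2$. By Lemma~\ref{lem:line}(ii) and \eqref{eq:cells}, the others contribute at most $Lnk/N^2$. Finally, $N/p^2=k/N^2=k^{1/3}p^{-4/3}$.
\end{proof}

\subsection{Planes}

The following observation is familiar from dyadic tilings of the square \cite{LSV}.

\begin{lemma}\label{lem:cut}
Suppose that $pq\mid m(z)$ with $p\ne q$. Then either every class $C\in T$ meeting $\Phi_{pq}(z)$ has $v_p(m_C)\ge v_p(z)$, or every such class has $v_q(m_C)\ge v_q(z)$.
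\end{lemma}
\begin{proof}
Write the plane as $I\times J$, according to the coordinates $p$ and $q$. Suppose that $C$ and $C'$ meet it, with $v_p(m_C)<v_p(z)$ and $v_q(m_{C'})<v_q(z)$. Their intersections with the plane have the form $I\times J'$ and $I'\times J$, so they overlap. Hence $C=C'$, and this class contains the whole plane. It then contains $z$, contradicting $v_p(m_C)<v_p(z)$.
\end{proof}

We say that $z$ is \emph{of type $p$} in the first case and \emph{of type $q$} in the second. A point may be of both types.

\begin{proposition}\label{prop:plane}
If $y\ge2$ and $p,q\in[y,2y)$ are distinct, then $\av{h_{pq}}\le14n\,y^{-5/4}$.
\end{proposition}
\begin{proof}
By symmetry it suffices to show that the points of type $p$ contribute at most $7ny^{-5/4}$. Put $k=\lceil y^{1/4}\rceil\le2y^{1/4}$. Order each $p$-peer set by increasing value of $v_q(z)$, breaking ties arbitrarily. Let $X$ consist of the last $k$ points of each peer set, or of all its points if there are fewer than $k$.

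Since $\Phi_p(z)\subseteq\Phi_{pq}(z)$, we have $h_{pq}\le h_p$. By Proposition~\ref{prop:peers}, the points of $X$ contribute at most $3nk^{1/3}y^{-4/3}\le4ny^{-5/4}$.

Now let $z\notin X$ be of type $p$, and let $z_1,\dots,z_k$ be the peers that immediately follow it. They have the same $q$-coordinate as $z$, and $v_q(z_i)\ge v_q(z)\ge1$. Hence each line $\Phi_q(z_i)$ is contained in $\Phi_{pq}(z)$. The $p$-coordinates of these lines are distinct modulo $p^{v_p(z)}$. As $z$ is of type $p$, no class of $T$ meets two of them. It follows that $1/h_{pq}(z)\ge\sum_i1/h_q(z_i)$, and by \eqref{eq:CS},
$$h_{pq}(z)\le k^{-2}\sum_{i=1}^kh_q(z_i).$$
A given point occurs among the $z_i$ for at most $k$ points $z$. So the points outside $X$ contribute at most $\av{h_q}/k$, which is at most $3ny^{-5/4}$ by Proposition~\ref{prop:line}.
\end{proof}

\section{The encoding}\label{s:encoding}

We keep the notation of Section~\ref{s:lines}.

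\subsection{Clocks}\label{ss:clocks}

Attach to the points $z\in G$ independent exponential random variables $\tau_z$ of mean $L$, called \emph{clocks}. They do not depend on $T$, and almost surely they are distinct.

For $C\in T$ let $t_C=\min_{z\in C}\tau_z$, and let $z_C$ be the point where the minimum is attained. Then $t_C$ is exponential of mean $m_C$, and $z_C$ is uniform on $C$. All the variables $t_C$ and $z_C$ are mutually independent.

\begin{definition}
Let $a=p^j$ or $a=pq$. We say that $a$ is \emph{open at $C$} if $a\mid m_C$ and $t_C\le t_{C'}$ for every class $C'\in T$ that meets $\Phi_a(z_C)$.
\end{definition}

\begin{lemma}\label{lem:open}
For $X\subseteq G$, the expected number of classes $C\in T$ such that $z_C\in X$ and $a$ is open at $C$ equals $\av{\one_Xh_a}$.
\end{lemma}
\begin{proof}
Let $a\mid m_C$ and $z\in C$. The event $z_C=z$ has probability $m_C/L$. Given this event, $a$ is open when the variable $t_C$, of rate $1/m_C$, is the least of a family of independent exponential variables of total rate $1/h_a(z)$. This has probability $h_a(z)/m_C$. Multiply the two probabilities and sum over $z\in X$.
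\end{proof}

For $y=2,4,8,\dots$ let $B_y$ be the set of primes dividing $L$ in $[y,2y)$, so that $|B_y|\le y$. Let $S_y(C)$ be the set of primes in $B_y$ that are open at $C$. Let $R_y(C)$ be the number of ordered pairs of distinct primes $p,q\in B_y$ such that $pq$ is open at $C$. By Lemma~\ref{lem:open} and Propositions~\ref{prop:line} and~\ref{prop:plane},
\begin{equation}\label{eq:first}
\Ex\sum_{C}|S_y(C)|\le3n,\qquad\Ex\sum_CR_y(C)\le14n\,y^{3/4}.
\end{equation}
The next lemma says that most open primes are open at classes where many others are open too.

\begin{lemma}\label{lem:bunch}
For every $D>0$,
$$\Ex\sum_C\min(|S_y(C)|,2D)\le4n\,y^{-1/48}+2Dn\,(1+\log y)\,y^{-15/16}.$$
\end{lemma}
\begin{proof}
Put $k=\lceil y^{15/16}\rceil\le2y^{15/16}$. For $p\in B_y$, order each $p$-peer set by increasing value of $m(z)$. Let $X_p$ consist of the first $k$ points of each peer set, or of all its points if there are fewer than $k$. Write $S_y(C)=S'(C)\sqcup S''(C)$, where $p$ is placed in $S'(C)$ if $z_C\in X_p$. By Lemma~\ref{lem:open} and Proposition~\ref{prop:peers},
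$$\Ex\sum_C|S'(C)|\le y\cdot3nk^{1/3}y^{-4/3}\le4ny^{-1/48}.$$

Now condition on $z_C=z$ and $t_C=\varepsilon m_C$. Suppose that $p\mid m_C$ and $z\notin X_p$. The first $k$ peers of $z$ lie in $k$ distinct classes other than $C$. These classes meet $\Phi_p(z)$ and have moduli at most $m_C$. Hence $p$ is open at $C$ with conditional probability at most $e^{-k\varepsilon}$. The variable $t_C/m_C$ is exponential of mean $1$, so its density is at most $1$, and a union bound over $p$ gives
$$\mathbb P\big(S''(C)\ne\emptyset\big)\le\int_0^\infty\min(1,ye^{-k\varepsilon})\,d\varepsilon=\frac{1+\log y}{k}.$$
To conclude, use $\min(|S_y(C)|,2D)\le|S'(C)|+2D\cdot\one_{S''(C)\ne\emptyset}$.
\end{proof}

\subsection{Compression in a graph}\label{ss:graph}

\begin{lemma}\label{lem:graph}
Let $\Gamma$ be a graph on a finite totally ordered set $B$, and let $D$ be a positive integer. There is an injection $S\mapsto Z(S)$, from the subsets of $B$ with independent complement to the subsets of $B$, such that
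$$|Z(S)|\le\frac{|S|}{D}+\min(|S|,2D)+\frac{R(S)}{D}.$$
Here $R(S)$ is the number of ordered pairs of distinct nonadjacent vertices of $S$.
\end{lemma}
\begin{proof}
We run the algorithm of \cite{KW}, starting from $V=B$ and $X=\emptyset$. As long as the graph induced on $V$ has a vertex of degree at least $D$, select the least such vertex $p$.
\begin{enumerate}[(i)]
\item If $p\in S$, delete $p$ from $V$.
\item If $p\notin S$, add $p$ to $X$, and delete from $V$ both $p$ and its neighbors.
\end{enumerate}
When the algorithm stops, put $W=S\cap V$ and $Z(S)=X\cup W$.

The neighbors deleted in (ii) belong to $S$, because $B\setminus S$ is independent. Hence $|X|\le|S|/D$. Each vertex of $W$ has at most $D-1$ neighbors in $W$, so $R(S)\ge|W|(|W|-D)$. Thus either $|W|\le2D$ or $|W|\le R(S)/D$. This proves the bound.

A selected vertex lies in $Z(S)$ exactly when case (ii) applies. So the algorithm can be run from $Z(S)$ alone. Doing so tells us which deleted vertices belong to $S$, and for the final $V$ we have $S\cap V=Z(S)\cap V$. Therefore $Z(S)$ determines $S$.
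\end{proof}

\subsection{The operation attached to a system}\label{ss:code}

List the classes of $T$ as $C_1,\dots,C_n$, in increasing order of $t_C$. We define a positive integer $a_i$ for each $i$. Fix $i$, and write $C=C_i$ and $U=C_1\cup\dots\cup C_{i-1}$.

The following data depend only on $U$ and on the clocks.
\begin{enumerate}[(i)]
\item The point $z=z_C$. It is the point outside $U$ with the least clock.
\item For each $p$, the least $e_p$ such that the $p$-line of level $e_p$ through $z$ misses $U$.
\item For each $y$, the graph $\Gamma_y$ on $B_y$ in which $p$ and $q$ are adjacent if the plane of levels $(e_p,e_q)$ through $z$ meets $U$.
\end{enumerate}

The $p$-line of level $v_p(m_C)$ through $z$ lies in $C$. Hence
$$d_p:=v_p(m_C)-e_p\ge0.$$
A divisor $a$ of $m_C$, of the form $p^j$ or $pq$, is open at $C$ exactly when $\Phi_a(z)$ misses $U$. Therefore, for $j\ge1$,
\begin{equation}\label{eq:dp}
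d_p\ge j\iff p^j\text{ is open at }C.
\end{equation}
In particular $S_y(C)=\{p\in B_y\mid d_p\ge1\}$.

If $d_p=d_q=0$, the plane in (iii) lies in $C$. So the complement of $S_y(C)$ is independent in $\Gamma_y$. If $p,q\in S_y(C)$ are distinct and nonadjacent, that plane misses $U$ and contains $\Phi_{pq}(z)$, so $pq$ is open at $C$. Thus Lemma~\ref{lem:graph} applies to $S_y(C)$, with $R(S_y(C))\le R_y(C)$.

\begin{definition}\label{def:code}
Let $Z_y(C)=Z(S_y(C))$ be the set given by Lemma~\ref{lem:graph} for the graph $\Gamma_y$ and $D=\lceil y^{7/8}\rceil$. Put
$$b_i=\prod_y\prod_{p\in Z_y(C)}p,\qquad c_i=\prod_pp^{\max(d_p-1,0)},\qquad a_i=b_ic_i^2 .$$
\end{definition}

\begin{proposition}\label{prop:inj}
For fixed $L$ and fixed distinct clocks, the operation $(a_1,\dots,a_n)\in\tc\Np(n)$ determines $T$.
\end{proposition}
\begin{proof}
Suppose that $C_1,\dots,C_{i-1}$ have been recovered. Then $z$, the levels $e_p$ and the graphs $\Gamma_y$ are known. Since $b_i$ is squarefree, $a_i$ determines $b_i$ and $c_i$. From $b_i$ we read the sets $Z_y(C_i)$, and hence the sets $S_y(C_i)$. If $p$ lies in none of the latter then $d_p=0$, and otherwise $d_p=1+v_p(c_i)$. So $C_i$ is the class of $z$ modulo $\prod_pp^{e_p+d_p}$.
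\end{proof}

\begin{proposition}\label{prop:size}
There is a constant $K$, independent of $n$, $T$ and $L$, such that $\Ex\sum_i\log a_i\le Kn$.
\end{proposition}
\begin{proof}
By \eqref{eq:dp}, Lemma~\ref{lem:open} and Proposition~\ref{prop:line},
$$\Ex\sum_i\log c_i=\sum_p\log p\sum_{j\ge2}\av{h_{p^j}}\le11n\sum_p\frac{\log p}{p^{3/2}}.$$
For the $b_i$ we combine Lemma~\ref{lem:graph}, the bounds \eqref{eq:first} and Lemma~\ref{lem:bunch}. Since $y^{7/8}\le D\le2y^{7/8}$, we obtain
\begin{align*}
\Ex\sum_C|Z_y(C)|&\le n\Big(3y^{-7/8}+4y^{-1/48}+4(1+\log y)\,y^{-1/16}+14y^{-1/8}\Big)\\
&\le25n\,(1+\log y)\,y^{-1/48}.
\end{align*}
Every prime in $B_y$ is less than $2y$, so
$$\Ex\sum_i\log b_i\le25n\sum_{y=2,4,8,\dots}(1+\log y)\log(2y)\,y^{-1/48}.$$
This series converges, and so does the series $\sum p^{-3/2}\log p$ taken over all primes.
\end{proof}

\section{The number of exact covering systems}\label{s:main}

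\subsection{Exponential growth}

\begin{theorem}\label{thm:main}
The limit $\gamma=\lim_{n\to\infty}E(n)^{1/n}$ exists and is finite. Moreover, $E(n)\le\gamma^n$ for every $n\ge1$.
\end{theorem}
\begin{proof}
Let $\mathcal F$ be any finite set of systems with $n$ classes, and let $L$ be a common multiple of all their moduli. Use the same clocks for every member of $\mathcal F$. By Proposition~\ref{prop:inj}, Definition~\ref{def:code} gives a random injection $\mathcal F\to\tc\Np(n)$. By Proposition~\ref{prop:size} it satisfies the hypothesis of Lemma~\ref{lem:count}. Since $\mathcal F$ was arbitrary,
$$E(n)\le(\zeta(2)e^{2K})^n.$$

The system $\pi_n$ shows that $E(n)\ge1$. Composition with $\pi_2$ gives $E(n+n')\ge E(n)E(n')$, by Lemma~\ref{lem:split}. By Fekete's lemma, $E(n)^{1/n}$ converges to its supremum.
\end{proof}

\begin{remark}
The proof uses that there are at most $y$ coordinates with branching number in $[y,2y)$. Some hypothesis of this kind is necessary. The cube $\{0,1\}^d$ can be partitioned into $n=2^{d-1}$ edges in at least $(d/e)^n$ ways, by the Egorychev--Falikman bound on permanents (see \cite{ABP} for partitions into subcubes). So there is no exponential bound for partitions of arbitrary product sets into boxes.
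\end{remark}

\section{Relation with natural systems}\label{s:natural}

We now return to the morphism to $\tc\Np$ given by the moduli. The only result we quote from \cite{GGRS} is that the number of natural systems with $n$ classes is asymptotic to $c\,\gamma_0^{\,n}n^{-3/2}$.

\subsection{Plethystic inversion}

Attach to a system $T$ the monomial $\prod_{C\in T}x_{m_C}$, and let $\gcd T$ be the greatest common divisor of its moduli. Let $\mathbf A$, $\mathbf N$ and $\mathbf P$ be the sums of these monomials over all systems, over natural systems, and over systems with $\gcd T=1$, respectively. Put
$$\mathbf M=\sum_{d\ge1}\mu(d)\,x_d^{\,d}.$$
The next statement refines the M\"obius inversion of \cite{GGRS}, which is the specialization $x_m=x$.

\begin{proposition}\label{prop:pleth}
We have $\mathbf M\oast\mathbf N=x_1$ and $\mathbf A=\mathbf N\oast\mathbf P$.
\end{proposition}
\begin{proof}
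By Lemma~\ref{lem:split}, the systems with $d\mid\gcd T$ are enumerated by $x_d^d\oast\mathbf A$, and the natural ones among them by $x_d^d\oast\mathbf N$. Multiply by $\mu(d)$ and sum over $d$. Only the systems with $\gcd T=1$ remain, and the only natural one is $\pi_1$. Hence $\mathbf M\oast\mathbf A=\mathbf P$ and $\mathbf M\oast\mathbf N=x_1$.

By associativity, $\mathbf N\oast\mathbf P$ is also a solution of the equation $\mathbf M\oast F=\mathbf P$. This equation reads $F=\mathbf P-\sum_{d\ge2}\mu(d)F_d^{\,d}$, so it determines a series $F$ without constant term degree by degree.
\end{proof}

\begin{theorem}\label{thm:strict}
We have $\gamma>\gamma_0$. In particular, the proportion of natural systems among the systems with $n$ classes tends to $0$ exponentially fast.
\end{theorem}
\begin{proof}
Setting all variables equal to $x$ in Proposition~\ref{prop:pleth} gives $A(x)=N(P(x))$. These series have nonnegative coefficients, and $A$ and $N$ have radii of convergence $1/\gamma$ and $1/\gamma_0$. The system $\pi_1$ and the second example of the introduction show that $P(x)\ge x+x^{23}$ coefficientwise. Choose $0<\xi<1/\gamma_0$ with $\xi+\xi^{23}>1/\gamma_0$. Then $A(\xi)\ge N(\xi+\xi^{23})=\infty$, so $1/\gamma\le\xi<1/\gamma_0$.
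\end{proof}

\subsection{Systems up to translation}

The group $\Z$ acts on systems by translation. A translate of $\pi_d\circ(U_0,\dots,U_{d-1})$ is the composite of $\pi_d$ with translates of the $U_r$, taken in a different order. By induction, the action preserves natural systems.

Let $s(n)$ be the number of orbits of natural systems with $n$ classes. Let $\Psi_k(x)$ enumerate, by number of classes, the natural systems that are fixed by translation by $k$.

\begin{theorem}\label{thm:shift}
The series $\Psi_k$, for $k\ge1$, are determined by the equations
\begin{equation}\label{eq:Psi}
\sum_{d\ge1}\mu(d)\,\Psi_{k/g}\big(x^{d/g}\big)^{g}=x,\qquad\text{where }g=\gcd(k,d).
\end{equation}
With $L=(n!)^n$, we have
$$s(n)=\frac1L\sum_{k\mid L}\varphi(L/k)\,[x^n]\Psi_k(x).$$
Moreover, $s(n)^{1/n}\to\gamma_0$, and the number of orbits of all systems with $n$ classes is $(\gamma+o(1))^n$.
\end{theorem}
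\begin{proof}
Translation by $k$ permutes the classes modulo $d$ in $g$ cycles of length $d/g$. The return map on such a class is translation by $kd/g$, which becomes translation by $k/g$ after rescaling. So a fixed system with $d\mid\gcd T$ amounts to the choice, for each cycle, of one component fixed by translation by $k/g$. That component is repeated, up to translation, $d/g$ times. By Lemma~\ref{lem:split}, the natural systems of this kind are enumerated by $\Psi_{k/g}(x^{d/g})^g$. M\"obius inversion gives \eqref{eq:Psi}, as in Proposition~\ref{prop:pleth}. In the coefficient of $x^n$, the terms with $d\ge2$ involve only coefficients of degree less than $n$. Hence the equations determine the series.

Each modulus of a natural system with $n$ classes is a product of fewer than $n$ positive integers not exceeding $n$, so it divides $L$. The formula for $s(n)$ is then Burnside's lemma for $\Z/L\Z$.

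For the last assertions, let $f(n)$ count either all systems or the natural ones, and let $\bar f(n)\le f(n)$ count their orbits. Fix $k$. For $n\ge k$ write $n=(d-1)k+k'$ with $k\le k'<2k$. Consider the systems $\pi_d\circ(U_0,\dots,U_{d-2},\pi_{k'})$, where each $U_r$ has $k$ classes and belongs to the family considered. There are $f(k)^{d-1}$ of them. Their moduli divide $d\Lambda$ for an integer $\Lambda$ depending only on $k$, so their orbits have at most $d\Lambda$ elements. Therefore $\liminf\bar f(n)^{1/n}\ge f(k)^{1/k}$. Now let $k\to\infty$.
\end{proof}

\begin{example}
For $k=1$, equation \eqref{eq:Psi} gives $\Psi_1=x+x^2+x^3+\cdots$, which enumerates the systems $\pi_d$. For $k=3$ it gives
$$\Psi_3(x)=x+\Psi_3(x^2)+\Psi_1(x)^3+O(x^5)=x+x^2+x^3+4x^4+O(x^5).$$
The four systems with four classes are $\pi_4$ and the three translates of $\pi_3\circ(\pi_2,\pi_1,\pi_1)$.
\end{example}

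\end{document}
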